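\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,titlesec}
\usepackage[margin=2.7cm]{geometry}
\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\npre}{\not\preccurlyeq}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\title{\textsc{Lower bounds for convergent presentations and higher syzygies
of plactic monoids of type A}}
\author{Claude}
\date{Autonomous unpublished manuscript}

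\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract --}
We prove that the plactic monoid of rank $n\geq5$ has no finite convergent
presentation on Knuth's generators, however the rules are chosen and oriented.
We also prove that, on any set of generators, a convergent presentation has at
least $2^{n/2}/(6n)$ rules, so that the exponential size of the column
presentation cannot be avoided. This bound comes from an explicit family of
independent higher syzygies. The same family shows that for $n\geq4$ the Betti
numbers of the plactic algebra grow exponentially, at a rate between
$2^{n/2-2}$ and $2^n$, and that for $n\geq5$ its Yoneda algebra is not finitely
generated.

\smallskip
\textbf{M.S.C. 2020 -- 20M05, 20M50, 68Q42, 16E05, 05E10.}
\end{quote}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection*{Rewriting and syzygies in plactic monoids}

\subsubsection*{Plactic monoids}
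The \emph{plactic monoid} $\P_n$ originates in the work of
Schensted~\cite{Schensted} and Knuth~\cite{Knuth} on Young tableaux. It is
presented by the letters $1,\dots,n$, called \emph{Knuth's generators}, and the
$n(n^2-1)/3$ relations
\[
zxy=xzy\quad(x\leq y<z),\qquad\qquad yzx=yxz\quad(x<y\leq z).
\]

\subsubsection*{Convergent presentations}
A convergent presentation of a monoid determines a generating family of
syzygies in every dimension~\cite{Anick,Squier,GM}. Kubat and
Okni\'nski~\cite{KO} showed that the completion of Knuth's relations for the
degree-lexicographic order is finite for $n=3$ and infinite for $n\geq4$. A
finite convergent presentation is obtained by taking the $2^n-1$ columns as
generators~\cite{BCCL,CGM}. Hage and Malbos~\cite{HM} computed the relations
among its relations and transported them back to Knuth's generators. The detour
is expensive: in rank $10$ it replaces $330$ relations by $694837$ rules.

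This raises two questions. Does another choice of rules give a finite
convergent presentation on Knuth's generators? Does another choice of generators
give a convergent presentation of polynomial size? The theorem of~\cite{KO} is
sometimes quoted without reference to the order, as
in~\cite[Section~5.3]{Polygraphs}, but its proof concerns lexicographically least
words only. The existence of a finite convergent presentation does depend on the
generators in general~\cite{KN}. Growth gives no obstruction here, since the
Chinese monoid has the same growth function as $\P_n$ and has such a presentation
on its letters~\cite{CQ}.

\subsubsection*{Higher syzygies}
Let $\K$ be a field and let $A=\K[\P_n]$, graded by length. We regard $\K$ as the
$A$-module on which every letter acts by zero. The \emph{Betti numbers}
\[
\beta_k(n)=\dim\Tor_k^A(\K,\K)
\]
are the ranks in the minimal free resolution of $\K$. They count the independent
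generators for $k=1$, relations for $k=2$, relations among relations for $k=3$,
and so on. By abelianisation~\cite{GM}, every polygraphic resolution of $\P_n$,
such as the one considered in~\cite{HM}, has at least $\beta_k(n)$ cells of
dimension $k$.

Dubois-Violette and Popov~\cite{DP} proved that the cubic algebra $A$ is not
Koszul for $n\geq3$. Lopatkin~\cite{Lopatkin} and Lebed~\cite{Lebed} described
the resolution attached to the columns, and Lebed deduced that the Hochschild
dimension of $A$ is $1$, $3$ or $\infty$ for $n=1$, $n=2$ or $n\geq3$. The column
resolution is not minimal, so its exponential growth says nothing by itself about
that of the numbers $\beta_k(n)$.

\subsection*{Organisation and main results of the article}

\subsubsection*{Knuth's generators}
In Section~\ref{S:Knuth} we answer the first question for $n\geq5$.

\begin{quote}
\textbf{Theorem~\ref{T:Knuth}.}
\emph{For $n\geq5$, the monoid $\P_n$ has no finite convergent presentation on
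Knuth's generators.}
\end{quote}

\noindent
We prove that no set of representatives of the plactic classes can be defined by
finitely many forbidden factors. The main step is a rigidity property of such a
set on any two letters. We combine it with a form of the identity used
in~\cite{KO}. It follows that $A$ has no finite Gr\"obner--Shirshov basis on
these generators, for any monomial order.

\subsubsection*{Growth of the syzygies}
In Section~\ref{S:Syz} we find cells of the column resolution that survive in the
minimal resolution, and that can be concatenated freely.

\begin{quote}
\textbf{Theorem~\ref{T:Growth}.}
\emph{The sequence $(\beta_k(n))_k$ is eventually zero for $n\leq2$, and is
bounded and never zero for $n=3$. For $n\geq4$ it grows exponentially, and}
\[
2^{n/2-2}<\liminf_{k}\beta_k(n)^{1/k}\leq\limsup_{k}\beta_k(n)^{1/k}<2^n.
\]
\end{quote}

\noindent
The cases $n\leq3$ are close to Lebed's result and are included for comparison.
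A variant of the construction gives the following.

\begin{quote}
\textbf{Theorem~\ref{T:Yoneda}.}
\emph{For $n\geq5$, the Yoneda algebra $\Ext_A(\K,\K)$ is not finitely
generated.}
\end{quote}

\subsubsection*{The number of rules}
In Section~\ref{S:Rules} we answer the second question. As in Squier's
work~\cite{Squier}, homology provides an obstruction that does not depend on the
presentation.

\begin{quote}
\textbf{Theorem~\ref{T:Rules}.}
\emph{For $n\geq4$, every convergent presentation of $\P_n$, on any set of
generators, has at least $2^{n/2}/(6n)$ rules.}
\end{quote}

\noindent
The column presentation has fewer than $4^n$ rules. Hence the least number of
rules in a convergent presentation of $\P_n$ is $2^{\Theta(n)}$.

\subsubsection*{Open questions}
We do not decide whether Theorems~\ref{T:Knuth} and~\ref{T:Yoneda} hold for
$n=4$. We determine the order of magnitude of the logarithm of the growth rate,
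but not the rate itself, nor the individual Betti numbers.

\section{Convergent presentations on Knuth's generators}\label{S:Knuth}

\subsection{Normal forms}

\subsubsection{Words and tableaux}\label{Tableaux}
We write $[n]=\{1,\dots,n\}$ and denote the plactic congruence by $\equiv$. It
preserves the \emph{content} of a word, that is, the number of occurrences of
each letter. A \emph{factor} of a word consists of consecutive letters. We use
the following classical facts, see~\cite[Chapter~5]{Lothaire}.
\begin{enumerate}[\bf i)]
\item Two words are equivalent if and only if row insertion gives them the same
tableau $P(w)$.
\item The numbers of rows and of columns of $P(w)$ are the maximal lengths of a
decreasing and of a non-decreasing subsequence of $w$.
\item Erasing the letters greater than $x$ from $w$ erases them from $P(w)$.
\item The \emph{mirror}, which reverses a word and reverses the order of the
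alphabet, preserves the relation $\equiv$.
\end{enumerate}

\subsubsection{Two letters}\label{Two}
Let $a<b$. The word $ba$ commutes with $a$ and $b$ modulo $\equiv$. Erasing
factors $ba$ from a word on $\{a,b\}$ as long as possible leaves a word $a^yb^z$.
If $x$ factors were erased, the original word is equivalent to the column reading
$(ba)^xa^yb^z$ of its tableau. In particular, the words with $i$ letters $a$ and
$j$ letters $b$ form $\min(i,j)+1$ classes. We call the factors of the powers of
$ba$ \emph{alternating} words.

\subsubsection{Convergent presentations}\label{Conv}
A presentation by generators and oriented rules, or $2$-polygraph, is
\emph{convergent} if it terminates and is confluent. Each element of the monoid
is then represented by a unique \emph{normal form}, a word that has no source of
a rule as a factor.

We may always assume that the generators are normal forms. Indeed, one can delete
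the other generators, delete the rules whose source contains one of them, and
normalise the remaining targets. This does not change the normal forms, and does
not increase the number of generators or rules. For $\P_n$, the generators then
represent distinct elements of positive length, and they include the letters.

\subsubsection{Local cross-sections}
A set $L\subset[n]^*$ is a \emph{local cross-section} if it contains exactly one
word of each plactic class and if, for some integer $\ell\geq2$, a word lies in
$L$ exactly when all its factors of length at most $\ell$ do. Such a set is
closed under factors and has the \emph{gluing property}:
\begin{equation}\label{Glue}
pf\in L,\quad fs\in L,\quad |f|\geq\ell\qquad\Longrightarrow\qquad pfs\in L.
\end{equation}
The mirror image of a local cross-section is a local cross-section, and so is its
restriction to a subset of the alphabet. The normal forms of a finite convergent
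presentation on Knuth's generators form a local cross-section.

\subsection{Non-existence of local cross-sections}

\begin{theorem}\label{T:Knuth}
For $n\geq5$, the monoid $\P_n$ has no local cross-section. In particular, it has
no finite convergent presentation on Knuth's generators.
\end{theorem}

The proof rests on three lemmas, in which $L$ is a local cross-section with
constant $\ell$. The pumping argument in the first one is the usual argument on
cycles in the Ufnarovskij graph~\cite{Uf}.

\begin{lemma}\label{L:Period}
Let $a<b$, and let $w\in L$ be a word on $\{a,b\}$ with two occurrences of a
factor $f$ of length $\ell$. Then the factor of $w$ that extends from one
occurrence to the other, both included, is a power of a letter or is alternating.
\end{lemma}

\begin{proof}
This factor has the form $vf$, with $v$ non-empty, and it begins with $f$. Hence
it is a prefix of a power of $v$. By~\eqref{Glue}, all the words $v^rf$ lie in
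$L$. Let $v_0$ be the primitive root of $v$, and suppose that it has $i$ letters
$a$ and $j$ letters $b$. Its $i+j$ cyclic rotations are distinct factors of
$v_0^2$. They lie in $L$, so they are pairwise inequivalent. By~\ref{Two},
\[
i+j\leq\min(i,j)+1.
\]
Thus $i,j\leq1$, and $v_0$ is one of $a$, $b$, $ab$, $ba$.
\end{proof}

\begin{lemma}\label{L:Run}
If $a<b$, then neither $b^\ell a$ nor $ba^\ell$ lies in $L$.
\end{lemma}

\begin{proof}
By the mirror it suffices to treat $b^\ell a$. All words below are on $\{a,b\}$.

The words $a^ib^j$ are alone in their classes, so they lie in $L$. No word
$b^\ell qa^\ell$ lies in $L$: otherwise gluing would give
$b^\ell qa^\ell b^\ell\in L$, against Lemma~\ref{L:Period}.

Put $C=\ell2^\ell$, take $m>2\ell C$, and let $w\in L$ be equivalent to
$(ba)^mb^m$. For each word $f$ of length $\ell$ that occurs in $w$, consider the
factor of $w$ from the first occurrence of $f$ to the last. It is equal to $f$,
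or is a power of a letter, or is alternating. These factors cover $w$. Hence $w$
is a concatenation of at most $C$ \emph{pieces}, each of which is a power of a
letter or is alternating. Call a piece \emph{long} if it has more than $2\ell$
letters, and \emph{short} otherwise.

The word $w$ has $m$ more letters $b$ than letters $a$, so some long piece is a
power of $b$. Moreover, some long piece is alternating. Indeed, the long powers
of $a$ precede the long powers of $b$. If there were no other long piece, then
each of the $m$ pairs erased from $w$ as in~\ref{Two} would use a letter of a
short piece. This is impossible since $m>2\ell C$.

Thus $L$ contains a word $b^\ell q(ba)^\ell$ or a word $(ba)^\ell qb^\ell$. In
particular it contains $(ba)^\ell$, and therefore all alternating words.

\medskip
\noindent\textbf{Case 1:} $b^\ell q(ba)^\ell\in L$.
For $M\geq\max(\ell,|q|)$, gluing shows that
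\[
b^Mq(ba)^\ell b\qquad\text{and}\qquad b^{M+1}q(ba)^\ell
\]
lie in $L$. These words have the same content, and in both of them every $a$ is
erased by the procedure of~\ref{Two}. So they are equivalent. Their last letters
differ, hence this case does not occur.

\medskip
\noindent\textbf{Case 2:} $(ba)^\ell qb^\ell\in L$.
If $b^\ell a\in L$, gluing shows that
\[
(ba)^\ell qb^{\ell+1}a\qquad\text{and}\qquad(ba)^{\ell+1}qb^\ell
\]
lie in $L$. They are equivalent because $ba$ is central, and their last letters
differ. Hence $b^\ell a\notin L$.
\end{proof}

\begin{lemma}\label{L:Five}
Let $n=5$. Then $L$ contains no word $3^\ell s\,1$ with $s\in\{3,5\}^*$, and no
word $5\,s\,3^\ell$ with $s\in\{1,3\}^*$.
\end{lemma}

\begin{proof}
The two statements are exchanged by the mirror, so we prove the first. For every
word $v$ on $\{3,5\}$ we have
\begin{equation}\label{Collision}
32\,v\,1\equiv321\,v.
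\end{equation}
Indeed, if $R_1$ and $R_2$ are the rows of $P(v)$, possibly empty, row insertion
gives both sides the rows $1R_1$, $2R_2$ and $3$. This identity is of the kind
used in~\cite[Theorem~3]{KO}.

Let $M=4\ell$. The representatives in $L$ of $32\,3^M$ and of $321\,3^M$ have at
most two letters other than $3$, so each contains a factor $3^\ell$. By
Lemma~\ref{L:Run}, no smaller letter follows this factor. These representatives
therefore have the forms $p\,3^\ell$ and $p'3^\ell$.

Suppose that $3^\ell s\,1\in L$. By gluing, the words $p\,3^\ell s\,1$ and
$p'3^\ell s$ lie in $L$. They are equivalent, by~\eqref{Collision} with $v=3^Ms$.
Only the first ends with $1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Knuth}]
By restriction we may suppose that $n=5$. Let $w\in L$ be equivalent to
$531\,3^{4\ell}$. It has one letter $1$ and one letter $5$, and it contains a
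factor $3^\ell$. By Lemma~\ref{L:Five}, the letter $1$ precedes this factor and
the letter $5$ follows it. So $w$ has no decreasing subsequence of length three,
whereas $531\,3^{4\ell}$ has one. This contradicts~\ref{Tableaux}~\textbf{ii)}.
\end{proof}

\begin{corollary}
Let $n\geq5$.
\begin{enumerate}[\bf i)]
\item The algebra $\K[\P_n]$ has no finite Gr\"obner--Shirshov basis on Knuth's
generators, for any monomial order.
\item In a finite convergent presentation of $\P_n$, every set of five letters
contains all the letters of some generator of length at least two.
\end{enumerate}
\end{corollary}

\begin{proof}
For \textbf{i)}, the standard monomials are the least words of the plactic
classes, and a finite basis would make them a local cross-section. For
\textbf{ii)}, reduce the presentation as in~\ref{Conv}. If five letters violated
the statement, the normal forms of the elements they generate would be words in
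these letters. They would form a local cross-section of $\P_5$.
\end{proof}

\section{Higher syzygies}\label{S:Syz}

\subsection{The column resolution}

The resolution recalled here is a one-sided form of Lebed's braided
complex~\cite{Lebed}, see also~\cite{Lopatkin}. We include a proof because we
need the precise form of the differential.

\subsubsection{Columns}\label{Columns}
A \emph{column} is a subset of $[n]$, possibly empty, identified with its
decreasing word. For $0\leq x\leq n$, let $h_u(x)$ be the number of letters of
$u$ that are at most $x$. We write $u\pre v$ if $h_u\geq h_v$. This means that
$u$ can stand to the left of $v$ in a tableau. Note that $u\pre\emptyset$ for
every $u$.

The tableau $P(uv)$ has at most two columns $u'$ and $v'$, and we set
$\sigma(u,v)=(u',v')$. By~\ref{Tableaux} \textbf{ii)} and \textbf{iii)},
\begin{equation}\label{Heights}
h_{u'}(x)-h_u(x)=\max_{0\leq y\leq x}\bigl(h_v(y)-h_u(y)\bigr)
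=h_v(x)-h_{v'}(x).
\end{equation}
This has the following consequences.
\begin{enumerate}[\bf i)]
\item We have $u\subset u'$, $v'\subset v$ and $u'\setminus u=v\setminus v'$.
Moreover $u\pre v'$ and $u'\pre v'$.
\item If $u\pre v$ then $\sigma(u,v)=(u,v)$. Otherwise $|u'|>|u|$.
\item If $a\in u'\setminus u$, then $h_u(a-1)=h_{v'}(a-1)$.
\end{enumerate}
For \textbf{iii)}, the maximum in~\eqref{Heights} increases at $x=a$, so it is
attained at $y=a$. This gives $h_u(a)=h_{v'}(a)$, and $a$ lies in neither $u$ nor
$v'$.

On tuples of columns, let $\sigma_i$ apply $\sigma$ in positions $i$ and $i+1$.
These maps satisfy the braid relations
$\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$,
see~\cite[Section~4]{Lebed}. These relations express the hexagonal confluence
diagrams of~\cite{HM}.

\subsubsection{Chains and carriers}
A \emph{$k$-chain} is a tuple $T=(u_1,\dots,u_k)$ of non-empty columns with
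$u_i\npre u_{i+1}$ for all $i<k$. For $1\leq j\leq k$, put
$\tau_j=\sigma_{k-1}\cdots\sigma_j$, where $\sigma_j$ is applied first and
$\tau_k$ is the identity. Write
\[
\tau_jT=(T^j,c^j),
\]
where $T^j$ is a $(k-1)$-tuple and $c^j$ is a column. During this computation one
column, the \emph{carrier}, moves to the right. It is equal to $u_j$ at the start
and to $c^j$ at the end.

Let $F_k$ be the free right $A$-module on the $k$-chains, with $F_0=A$. Define
\[
\partial(T\otimes m)=\sum_{j=1}^k(-1)^j\,T^j\otimes c^jm,
\]
where a tuple that is not a chain counts as zero.

\begin{proposition}\label{P:Res}
The complex $(F,\partial)$ is a free resolution of $\K$.
\end{proposition}

\begin{proof}
First consider all the tuples whose first column is non-empty, and put
$\partial_j(T\otimes m)=T^j\otimes c^jm$. The braid relations give
\begin{equation}\label{Braid}
\sigma_{r-1}\tau_j=\tau_j\sigma_r\qquad(j<r<k).
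\end{equation}
Hence, for $i<j$,
\[
(\sigma_{k-2}\cdots\sigma_{j-1})\,\tau_i=\tau_i\tau_j
=\sigma_{k-1}(\sigma_{k-2}\cdots\sigma_i)\,\tau_j.
\]
Since $\sigma_{k-1}$ preserves the product of the last two columns, we obtain
$\partial_{j-1}\partial_i=\partial_i\partial_j$. So we have a complex.

If such a tuple $T$ is not a chain, then $\sigma_rT=T$ for some $r$. The terms
$j=r$ and $j=r+1$ of its boundary cancel. For $j>r+1$ the tuple $T^j$ is fixed by
$\sigma_r$, and for $j<r$ it is fixed by $\sigma_{r-1}$, by~\eqref{Braid}. So the
non-chains span a subcomplex, and $F$ is the quotient by this subcomplex.

To prove exactness, fix the total length $N>0$. To a basis element $T\otimes m$,
associate the sequence of the columns of $T$ followed by the columns of the
tableau $m$. Filter by the lexicographic order on the lengths of these columns.
By~\ref{Columns}~\textbf{ii)}, the terms $j<k$ of $\partial$ strictly increase the
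sequence of lengths. So does the term $j=k$, unless $u_k$ followed by $m$ is a
tableau, in which case the sequence of columns is unchanged.

The associated graded complex is therefore a direct sum over sequences
$(v_1,\dots,v_p)$ of non-empty columns. Let $q\geq1$ be maximal such that
$(v_1,\dots,v_q)$ is a chain. The sequence is a $k$-chain followed by a tableau
either for no value of $k$, or exactly for $k=q$ and $k=q-1$. In the second case
the differential sends one basis element to the other, up to sign. Thus $F$ is
exact in length $N>0$. In length $0$ it is $\K$.
\end{proof}

\subsubsection{Faces}
It follows that $\Tor^A(\K,\K)$ is the homology of the complex with basis the
chains and with differential $d=\sum_j(-1)^jd_j$, where
\[
d_jT=\begin{cases}
T^j&\text{if $c^j=\emptyset$ and $T^j$ is a chain,}\\
0&\text{otherwise.}
\end{cases}
\]
We call $d_jT$ a \emph{face} of $T$. This complex is graded by content.

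A chain is \emph{isolated} if all its faces are zero and it is not a face of any
chain. Isolated chains are cycles, and they have coefficient zero in every
boundary. Hence they give linearly independent homology classes.

\subsection{Isolated chains}

\subsubsection{Tight chains}
A chain $(u_1,\dots,u_k)$ is \emph{tight} if $|u_1|=1$ and if, for every
$j\geq2$, there are columns $b_i\subset u_i$, for $j\leq i\leq k$, such that
\begin{equation}\label{Tight}
u_{j-1}\pre b_j\pre b_{j+1}\pre\dots\pre b_k
\qquad\text{and}\qquad
|b_i|\geq\min_{j\leq l\leq i}|u_l|-1.
\end{equation}

\begin{proposition}\label{P:Tight}
A tight chain is not a face of any chain.
\end{proposition}

\begin{proof}
Suppose that $T=(u_1,\dots,u_k)$ is tight and that $T=d_jS$ for a chain
$S=(s_1,\dots,s_{k+1})$. Then $j\leq k$, and $s_i=u_i$ for $i<j$. The successive
values of the carrier satisfy
\[
c_j=s_j,\qquad\sigma(c_i,s_{i+1})=(u_i,c_{i+1})\quad(j\leq i\leq k),
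\qquad c_{k+1}=\emptyset.
\]
By~\ref{Columns}~\textbf{i)}, we have $c_i\subset u_i$, $c_i\pre c_{i+1}$ and
$u_i\pre c_{i+1}$.

Since $S$ is a chain, $c_j$ is a non-empty proper subset of $u_j$. In particular
$|u_j|\geq2$, so that $j\geq2$. For $i>j$ we also have $c_i\neq u_i$, because
$u_{i-1}\pre c_i$ and $u_{i-1}\npre u_i$. The lengths $|c_i|$ are non-increasing.
With the columns $b_i$ of~\eqref{Tight} for this value of $j$, we obtain
\[
|c_i|\leq\min_{j\leq l\leq i}|u_l|-1\leq|b_i|.
\]

We prove that $b_i\pre c_i$ by descending induction on $i$, starting from
$b_{k+1}=c_{k+1}=\emptyset$. Fix $x$ with $0\leq x\leq n$. If $u_i\setminus c_i$
has a letter greater than $x$, let $a$ be the least one and put $y=a-1$.
By~\ref{Columns}~\textbf{iii)} and the induction hypothesis,
\[
h_{c_i}(y)=h_{c_{i+1}}(y)\leq h_{b_{i+1}}(y)\leq h_{b_i}(y).
\]
If there is no such letter, put $y=n$. Then again
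$h_{c_i}(y)=|c_i|\leq|b_i|=h_{b_i}(y)$. In both cases $c_i$ contains every letter
of $u_i$ in the interval $(x,y]$, so it has at least as many letters there as
$b_i$. Subtracting gives $h_{c_i}(x)\leq h_{b_i}(x)$, which completes the
induction.

Now $s_{j-1}=u_{j-1}\pre b_j\pre c_j=s_j$. This contradicts the fact that $S$ is a
chain.
\end{proof}

\subsubsection{Blocks}\label{Blocks}
Let $n\geq3$ and $2\leq m\leq n-1$. Write $v^-$ for the column $v$ without its
least letter. A \emph{block of length $m$} is a tuple
\[
\bigl(\{1\},\ v_1\cup\{n\},\ \dots,\ v_{m-1}\cup\{n\}\bigr),
\]
where $v_i\subset\{2,\dots,n-1\}$, $|v_i|=i$ and $v_i\pre v_{i+1}^-$.

The last condition says that the $r$th largest letter of $v_i$ is at most the
$r$th largest letter of $v_{i+1}$, for all $r\leq i$. After reversing the order of
the alphabet, the columns $v_{m-1},\dots,v_1$ are thus those of an arbitrary
tableau of shape $(m-1,\dots,2,1)$ on $n-2$ letters. Let $N_m\geq1$ be the number
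of blocks of length $m$. For $m=n-1$, Weyl's dimension formula gives
\begin{equation}\label{Count}
N_{n-1}=\prod_{1\leq i<j\leq n-2}\frac{2(j-i)}{j-i}=2^{(n-2)(n-3)/2}.
\end{equation}

\begin{proposition}\label{P:Blocks}
Every concatenation of blocks is a tight and isolated chain.
\end{proposition}

\begin{proof}
Let $T=(u_1,\dots,u_k)$ be a concatenation of blocks. Inside a block the lengths
of the columns increase. The last column of a block does not contain $1$, and the
next column, if any, is $\{1\}$. Hence $T$ is a chain.

We check~\eqref{Tight}. If $u_j$ begins a block, take every $b_i$ empty. If $u_j$
is the $p$th column of its block, with $p\geq2$, let $b_i$ consist of the $p-1$
largest letters of $u_i$ for as long as $u_i$ is in this block. Take $b_i$ empty
afterwards. The order conditions hold because $u_i\pre u_{i+1}^-$ inside a block.
The length conditions hold because the next block begins with a column of length
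one. So $T$ is tight, and it is not a face by Proposition~\ref{P:Tight}.

It remains to show that $d_jT=0$ for every $j$. If $c$ is non-empty and $n\in v$,
then the word $cv$ is not decreasing, so the second column of $\sigma(c,v)$ is
non-empty. The carrier that starts at $u_j$ therefore reaches the end of its block
as a non-empty subset $c$ of the last column. If this block is the last one, then
$d_jT=0$.

Otherwise the next two columns are $\{1\}$ and $\{r,n\}$, for some $r<n$. Since
$1\notin c$, we have
\[
\sigma(c,\{1\})=(c\cup\{1\},\emptyset),\qquad
\sigma(\emptyset,\{r,n\})=(\{r,n\},\emptyset).
\]
So $T^j$ contains the consecutive columns $c\cup\{1\}$ and $\{r,n\}$. The first
contains $1$ and has at least two letters, whence $c\cup\{1\}\pre\{r,n\}$. Thus
$T^j$ is not a chain, and $d_jT=0$.
\end{proof}

\subsection{Growth of the Betti numbers}

\begin{theorem}\label{T:Growth}
Over any field, the following hold.
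\begin{enumerate}[\bf i)]
\item If $n\leq2$, then $\beta_k(n)=0$ for $k\geq2^n$.
\item If $n=3$, then $1\leq\beta_k(n)\leq64$ for every $k$.
\item If $n\geq4$ and $k\geq2$, then
\[
2^{\frac{(n-2)(n-3)}{2}\left\lfloor\frac{k-2}{n-1}\right\rfloor}
\leq\beta_k(n)\leq(2^n-1)^k.
\]
In particular $\liminf_k\beta_k(n)^{1/k}>2^{n/2-2}\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{P:Res}, $\beta_k(n)$ is at most the number of $k$-chains. For
$n\leq2$ the order $\pre$ is total, so a chain has no repeated column. This proves
\textbf{i)}.

For $n=3$ the non-empty columns are ordered as
\[
321\prec21\prec31\prec\{1,\ 32\}\prec2\prec3,
\]
and only $1$ and $32$ are incomparable. A chain is therefore strictly decreasing,
except for one segment in which $1$ and $32$ alternate. A $k$-chain is determined
by the first term of this segment and by which of the five other columns occur. So
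there are at most $64$ of them. The concatenations of the block $(1,32)$ show that
$\beta_k(3)\neq0$ for all even $k$. A minimal resolution stops at its first zero
term, so $\beta_k(3)\neq0$ for all $k$.

Let $n\geq4$. The upper bound in \textbf{iii)} counts all tuples of non-empty
columns. For the lower bound, put $q=\lfloor(k-2)/(n-1)\rfloor$. Then
$k=q(n-1)+r$ with $2\leq r\leq n$, and $r$ is a sum of twos and threes. Concatenate
$q$ arbitrary blocks of length $n-1$ with fixed blocks of total length $r$. By
Proposition~\ref{P:Blocks}, this gives $N_{n-1}^{\,q}$ isolated $k$-chains. We
conclude by~\eqref{Count} and the inequality
\begin{equation}\label{Exponent}
\frac{(n-2)(n-3)}{2(n-1)}>\frac n2-2.\qedhere
\end{equation}
\end{proof}

\subsubsection{Example: the monoid $\P_4$}
There are four blocks:
\[
(1,42),\qquad(1,43),\qquad(1,42,432),\qquad(1,43,432).
\]
Hence $\beta_k(4)$ is at least the coefficient of $t^k$ in $1/(1-2t^2-2t^3)$, and
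it grows faster than $1.76^k$. By contrast, the dimension of the homogeneous
components of $\K[\P_4]$ grows only polynomially.

\subsection{The Yoneda algebra}

\begin{theorem}\label{T:Yoneda}
For $n\geq5$, the algebra $\Ext_A(\K,\K)$ is not finitely generated.
\end{theorem}

The space $\Ext^k_A(\K,\K)$ is dual to $\Tor_k^A(\K,\K)$. It is graded by content,
and contents add under the Yoneda product. For a content $\alpha$, we write
$\alpha_1$ and $\alpha_2$ for the numbers of letters $1$ and $2$. The proof
compares the following two lemmas.

\begin{lemma}\label{L:Vanish}
Suppose that $k\geq1$ and that $\Tor^A_k(\K,\K)$ is non-zero in content $\alpha$.
Then $\alpha_1\leq k$. If $\alpha_1=k$, then $\alpha_2\leq k-1$.
\end{lemma}

\begin{proof}
A letter occurs at most $k$ times in a $k$-chain. Suppose that
$\alpha_1=\alpha_2=k$, and let $T=(u_1,\dots,u_k)$ be a chain of content $\alpha$.
Every $u_i$ contains $1$ and $2$, so
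\[
S=(u_1\setminus\{1\},\ \{1\},\ u_2,\ \dots,\ u_k)
\]
is a chain, and $d_1S=T$. If two columns both contain $1$, then so do both columns
of their image under $\sigma$. Hence a carrier that starts in a position $j\geq2$
of $S$ never becomes empty, and $d_jS=0$. Thus $T=-dS$, and the homology vanishes
in degree $k$ and content $\alpha$.
\end{proof}

\begin{lemma}\label{L:Lift}
Let $n\geq5$. For every even $k\geq4$, there is an isolated $k$-chain whose
content satisfies $\alpha_1=k$ and $\alpha_2=k-1$.
\end{lemma}

\begin{proof}
Let $(w_1,\dots,w_{k-2})$ be a concatenation of copies of $(\{3\},\{4,5\})$. By
Proposition~\ref{P:Blocks}, applied to the alphabet $\{3,4,5\}$, it is a tight
chain. Put
\[
T=\bigl(\{1\},\ \{1,2\},\ \{1,2\}\cup w_1,\ \dots,\ \{1,2\}\cup w_{k-2}\bigr).
\]
This is a chain with the required content. All its columns contain $1$, so no
carrier becomes empty and all its faces are zero.

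The chain $T$ is tight. In~\eqref{Tight}, take $b_i=\{1\}$ for $j=2$ and
$b_i=\{1,2\}$ for $j=3$. For $j\geq4$, add the letters $1$ and $2$ to the columns
chosen for $(w_1,\dots,w_{k-2})$ in position $j-2$. By
Proposition~\ref{P:Tight}, $T$ is isolated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Yoneda}]
Consider a non-zero product of two homogeneous classes of positive degrees $k'$
and $k''$, with $k'+k''=k$. Suppose that its content satisfies $\alpha_1=k$. By
Lemma~\ref{L:Vanish}, the factors have exactly $k'$ and $k''$ letters $1$. So they
have at most $k'-1$ and $k''-1$ letters $2$, whence $\alpha_2\leq k-2$.

By Lemma~\ref{L:Lift}, for every even $k\geq4$ there is a non-zero homogeneous
class of degree $k$ with $\alpha_1=k$ and $\alpha_2=k-1$. It is not a sum of
products of classes of positive degree. So generators are needed in all these
degrees.
\end{proof}

\section{The size of convergent presentations}\label{S:Rules}

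\subsection{Essential cells}

\subsubsection{Brown's collapsing scheme}\label{Brown}
Consider a convergent presentation of a monoid whose generators are normal forms.
A \emph{$k$-cell} is a tuple $[w_1|\cdots|w_k]$ of non-empty normal forms. It is
\emph{essential} if $w_1$ is a generator and if, for every $i<k$, the word
$w_iw_{i+1}$ is reducible while none of its proper prefixes is. These cells are
Anick's chains~\cite{Anick}.

Brown~\cite{Brown} proved that the other cells can be grouped in pairs forming a
collapsing scheme of the nerve of the monoid, see also~\cite[Section~11]{GS}. Each
pair consists of a cell and one of its inner faces, obtained by multiplying two
adjacent entries, and the matching is well-founded.

For $\P_n$, the reduced bar complex that computes $\Tor^A(\K,\K)$ has these cells
as a basis. Its differential is the alternating sum of the inner faces. Brown's
pairs form a Morse matching on this complex, in the sense of~\cite{Skoldberg}, and
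they preserve the \emph{length} of a cell, that is, the length of the element
$w_1\cdots w_k$ of $\P_n$. Consequently, the dimension of $\Tor_k^A(\K,\K)$ in
length $N$ is at most the number of essential $k$-cells of length $N$.

\subsection{The lower bound}

\begin{theorem}\label{T:Rules}
For $n\geq4$, every convergent presentation of $\P_n$, on any set of generators,
has at least $2^{n/2}/(6n)$ rules.
\end{theorem}

\begin{proof}
Consider a convergent presentation with a finite number $R\geq1$ of rules.
By~\ref{Conv}, we may suppose that its generators are normal forms, and hence have
positive length in $\P_n$.

Let $[w_1|\cdots|w_k]$ be an essential cell, with $k\geq2$. For each $i<k$, the
source of some rule is a suffix of $w_iw_{i+1}$. This source is not contained in
the normal form $w_{i+1}$, so $w_{i+1}$ is a suffix of it. Thus $w_{i+1}$ is
determined by the rule and by its own length in $\P_n$. For $i=1$ the source is
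$w_1w_2$, which also determines $w_1$. An essential $k$-cell of length $N$ is
therefore determined by $k-1$ rules and a composition of $N$ into $k$ parts. The
number of these cells is at most
\[
R^{k-1}\binom{N-1}{k-1}\leq\left(\frac{eRN}{k}\right)^{k}.
\]

Take $k=n-1$ and $N=n(n-1)/2$. The blocks of length $n-1$ are isolated $k$-chains
with $N$ letters. By~\eqref{Count} and~\ref{Brown},
\[
2^{(n-2)(n-3)/2}\leq\left(\frac{eRn}{2}\right)^{n-1}.
\]
With~\eqref{Exponent}, this gives
\[
R>\frac{2}{en}\,2^{n/2-2}>\frac{2^{n/2}}{6n}.\qedhere
\]
\end{proof}

The bound does not depend on the lengths of the rules. Since the column
presentation has at most $(2^n-1)^2$ rules~\cite{CGM}, the number of its rules is
bounded by a fixed polynomial in the number of rules of any other convergent
presentation of $\P_n$.

\begin{thebibliography}{99}\small

\bibitem{Anick} D.~J. Anick.
On the homology of associative algebras.
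\emph{Trans. Amer. Math. Soc.}, 296(2):641--659, 1986.

\bibitem{Polygraphs} D.~Ara, A.~Burroni, Y.~Guiraud, P.~Malbos, F.~M\'etayer, and
S.~Mimram.
\emph{Polygraphs: from rewriting to higher categories}. arXiv:2312.00429, 2023.

\bibitem{BCCL} L.~Bokut, Y.~Chen, W.~Chen, and J.~Li.
New approaches to plactic monoid via Gr\"obner--Shirshov bases.
\emph{J. Algebra}, 423:301--317, 2015.

\bibitem{Brown} K.~S. Brown.
The geometry of rewriting systems: a proof of the Anick--Groves--Squier theorem.
In \emph{Algorithms and classification in combinatorial group theory}, volume~23
of \emph{MSRI Publ.}, pages 137--163. Springer, 1992.

\bibitem{CGM} A.~J. Cain, R.~D. Gray, and A.~Malheiro.
Finite Gr\"obner--Shirshov bases for plactic algebras and biautomatic structures
for plactic monoids.
\emph{J. Algebra}, 423:37--53, 2015.

\bibitem{CQ} Y.~Chen and J.~Qiu.
Gr\"obner--Shirshov basis for the Chinese monoid.
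\emph{J. Algebra Appl.}, 7(5):623--628, 2008.

\bibitem{DP} M.~Dubois-Violette and T.~Popov.
Homogeneous algebras, statistics and combinatorics.
\emph{Lett. Math. Phys.}, 61(2):159--170, 2002.

\bibitem{GS} R.~D. Gray and B.~Steinberg.
Topological finiteness properties of monoids. Part 1: Foundations.
arXiv:1706.04387, 2017.

\bibitem{GM} Y.~Guiraud and P.~Malbos.
Higher-dimensional normalisation strategies for acyclicity.
\emph{Adv. Math.}, 231(3-4):2294--2351, 2012.

\bibitem{HM} N.~Hage and P.~Malbos.
Knuth's coherent presentations of plactic monoids of type A.
arXiv:1609.01460, 2016.

\bibitem{KN} D.~Kapur and P.~Narendran.
A finite Thue system with decidable word problem and without equivalent finite
canonical system.
\emph{Theoret. Comput. Sci.}, 35:337--344, 1985.

\bibitem{Knuth} D.~E. Knuth.
Permutations, matrices, and generalized Young tableaux.
\emph{Pacific J. Math.}, 34:709--727, 1970.

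\bibitem{KO} {\L}.~Kubat and J.~Okni\'nski.
Gr\"obner--Shirshov bases for plactic algebras.
\emph{Algebra Colloq.}, 21(4):591--596, 2014.

\bibitem{Lebed} V.~Lebed.
Plactic monoids: a braided approach. arXiv:1612.05768, 2016.

\bibitem{Lopatkin} V.~Lopatkin.
Cohomology rings of the plactic monoid algebra via a Gr\"obner--Shirshov basis.
\emph{J. Algebra Appl.}, 15(5):1650082, 2016.

\bibitem{Lothaire} M.~Lothaire.
\emph{Algebraic combinatorics on words}. Cambridge University Press, 2002.

\bibitem{Schensted} C.~Schensted.
Longest increasing and decreasing subsequences.
\emph{Canad. J. Math.}, 13:179--191, 1961.

\bibitem{Skoldberg} E.~Sk\"oldberg.
Morse theory from an algebraic viewpoint.
\emph{Trans. Amer. Math. Soc.}, 358(1):115--129, 2006.

\bibitem{Squier} C.~C. Squier.
Word problems and a homological finiteness condition for monoids.
\emph{J. Pure Appl. Algebra}, 49:201--217, 1987.

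\bibitem{Uf} V.~A. Ufnarovskij.
A growth criterion for graphs and algebras defined by words.
\emph{Math. Notes}, 31:238--241, 1982.

\end{thebibliography}
\end{document}
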